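# Near-Rawlsian Improvements of Random Serial Dictatorship

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random serial dictatorship (RSD) is anonymous, ex-post efficient and strategy-proof, but some of its winners receive objects that they rank very low. We show that in oversubscribed markets this inequality can be almost entirely removed without hurting anyone ex ante. We construct a rule with the same three properties that stochastically dominates RSD at every preference profile. Suppose that $n$ agents rank $m$ objects uniformly at random. If $n-m\ge m\ln^{10}n$, then with high probability every winner receives her first or second choice. A surplus of only $m/\ln n$ agents suffices to reduce the worst rank from order $m$ to a power of $\ln n$. For a fixed number of objects and any full-support distribution of preferences, we also characterize the limits of all anonymous and strategy-proof improvements of RSD.

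JEL classification: C78, D47, D63.

## 1 Introduction

Housing lotteries often have more applicants than apartments. The standard procedure is random serial dictatorship (RSD): applicants are ordered at random and choose in turn. Its outcomes are very unequal, even among the winners. When preferences are uniformly random, about a third of the winners do worse than their second choice, and the last winner's rank is uniformly distributed.

Demeulemeester and Pereyra (2022) address this kind of inequality with the Rawlsian rule, which lexicographically minimizes the probabilities of the worst ranks. Replacing RSD by their rule meets two objections. It is manipulable, as they show every rule that minimizes the maximum rank must be. It also need not improve every agent's lottery.

We ask how close one can come to the Rawlsian outcome while avoiding both objections. The rule must be **anonymous**, **ex-post efficient** and **strategy-proof**, and it must **dominate RSD at every profile**. Whether any such rule exists is a question that goes back to Zhou (1990). For markets with more agents than objects, Ben Zaquen and Holzman (2026) and Csáji and Pejó (2026) recently found examples, but the gains are small. The rules of Csáji and Pejó lower the winners' average rank, which is about $\ln m$ under RSD, by at most $(m+1)/(12m)$.

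Our main result is that nearly the whole gap between RSD and the Rawlsian outcome can be closed. The table describes the winners' ranks when preferences are uniformly random. The worst ranks for our rule hold with probability $1-O(n^{-2})$.

| | Average rank | Worst rank |
|---|---|---|
| RSD | $\ln m+O(1)$ | order $m$ |
| Our rule, $n-m\ge m/\ln n$ | $O(\ln\ln n)$ | $O(\ln^{12}n)$ |
| Our rule, $n-m\ge m\ln^{10}n$ | $1+o(1)$ | at most $2$ |

The Rawlsian assignment itself uses second choices with high probability.

The main difficulty is that domination must be exact at every profile, including those where RSD cannot be improved. Our rule inspects a random sample of the agents who will receive nothing. If the sample is diverse, the rule replaces the last stage of RSD by a procedure that almost always hands out first and second choices. Occasionally the sample misleads, and some agent loses. We show that any profile capable of producing a diverse sample also admits mutually beneficial exchanges, and that these exchanges more than repay the loss.

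The construction needs a surplus of agents. It does not settle whether RSD can be dominated when $n=m$.

Section 2 reviews earlier work, and Section 3 gives the model. Section 4 defines the rule, and Section 5 establishes its properties at all profiles. Section 6 studies random markets, and Section 7 concludes. The remaining proofs are in the Appendix.

## 2 Related Literature

Bogomolnaia and Moulin (2001) show that the RSD assignment can be stochastically dominated, and that no strategy-proof rule treating equals equally avoids this when there are at least four agents. The inefficiency is typical in uniform markets (Manea, 2009), and it vanishes when objects have many copies (Che and Kojima, 2010).

Erdil (2014) constructs a strategy-proof improvement of RSD when agents have outside options. Basteck and Ehlers (2025) rule out boundedly invariant improvements when everyone is assigned. Ben Zaquen and Holzman (2026) obtain improvements in unbalanced markets by local perturbations.

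The closest paper is Csáji and Pejó (2026). They dominate RSD whenever $n>m\ge3$ by correlating the last available object with its recipient. The exchange in Section 4.3 is their idea, with a minor change in the sampling. We use it with very small weight, to pay for the errors of a different procedure.

A second literature compares rules by their ranks. Knuth (1996) computes the average rank under RSD, and Nikzad (2022) shows that the first-best average rank is bounded. Ortega and Klein (2023) compare the average and maximum ranks of the standard strategy-proof rules with those of the rank-minimizing rule. Demeulemeester and Pereyra (2022) show that the Rawlsian maximum rank grows logarithmically when $n=m$.

Learning from one group of agents in order to serve another is familiar from random sampling auctions (Goldberg et al., 2006). Azevedo and Budish (2019) link envy-freeness to incentives in large markets, and Hashimoto (2018) approximates large-market mechanisms by exactly incentive-compatible ones. Theorem 3 is in this spirit, with the added requirement of domination at every profile.

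## 3 Primitives and definitions

There are $n$ agents and a set $O$ of $m<n$ objects. Each agent has a strict ranking of $O$ and prefers any object to none. Let $r_{io}$ be the rank of object $o$ for agent $i$. A **top set** of $i$ is a set $\{o:r_{io}\le t\}$ with $1\le t\le m$. Adding $n-m$ objects that everyone ranks last, in a common order, turns this into an instance of the model of Demeulemeester and Pereyra.

An **assignment** is a nonnegative matrix $x=(x_{io})$ whose columns sum to one and whose rows sum to at most one. Write $x_i(S)=\sum_{o\in S}x_{io}$. By the Birkhoff–von Neumann theorem, every assignment is a lottery over matchings. It is **ex-post efficient** if it is a lottery over Pareto efficient matchings. Every outcome of a serial dictatorship is Pareto efficient.

A **rule** maps profiles to assignments. It is **anonymous** if it commutes with renaming agents, and **neutral** if it commutes with renaming objects.

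**Definition 1.** A rule is **strategy-proof** if no misreport ever increases an agent's probability of one of her true top sets.

**Definition 2.** A rule $\phi$ **weakly dominates** RSD if $\phi_i(S)\ge \mathrm{RSD}_i(S)$ at every profile, for every agent $i$ and every top set $S$ of $i$. It **dominates** RSD if, in addition, some inequality is strict.

We measure the winners' ranks by

$$
\bar r(x)=\frac1m\sum_{i,o}r_{io}x_{io},\qquad W_R(x)=\sum_{i,o:\ r_{io}>R}x_{io}.
$$

Thus $W_R(x)$ is the expected number of winners whose rank exceeds $R$. Under every lottery that implements $x$, the probability that there is such a winner is at most $W_R(x)$.

## 4 The calibrated rule

Set

$$
\lambda=\ln n,\qquad k=\min\{m,\lfloor (n-m)/\lambda^{10}\rfloor\}.
$$

We assume that $k\ge3$ and that $n$ exceeds a sufficiently large absolute constant. All estimates for this rule are uniform in $m$.

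The rule begins by running the first $m-k$ steps of RSD. This leaves a set $C$ of $k$ objects and $N=n-m+k$ agents. The rest of this section concerns that residual market and uses only rankings of $C$. Let $a_i$ and $b_i$ be agent $i$'s first and second choices in $C$. Define

$$
\delta=\lambda^{-2},\quad w=\lceil12\lambda\rceil,\quad B=\lceil\lambda^{9/4}\rceil,\quad J=wB,\quad g=\Big\lfloor \frac N{2J+4}\Big\rfloor,
$$

$$
\eta=42w\delta,\qquad \varepsilon=2^{-B/4},\qquad \alpha=n^{-3}.
$$

Since $N\ge k\lambda^{10}$, we have

$$
g/k=\Omega(\lambda^{27/4}),\qquad \delta^2g/k=\Omega(\lambda^{11/4}),\qquad \eta=O(1/\lambda). \tag{1}
$$

### 4.1 Sampling and testing

Order the $N$ agents uniformly at random. From this order form consecutive groups of size $g$,

$$
A_1,A_2,A_3,\qquad H_1,\dots,H_J,\qquad L_1,\dots,L_{J+1},
$$

and ignore any agents left over. Let $L=L_1\cup\dots\cup L_{J+1}$.

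For a group $G$, define vectors $f^G,s^G\in\mathbb R^C$ and a linear map $T^G$ by

$$
f^G_o=\frac kg\,\#\{i\in G:a_i=o\},\qquad s^G_o=\frac kg\,\#\{i\in G:b_i=o\},
$$

$$
T^Gd=d+\frac kg\sum_{i\in G}d_{a_i}(e_{b_i}-e_{a_i}),
$$

where $e_o$ is a unit vector. The map $T^G$ preserves the sum of coordinates. Let $\ell^G(o)$ be the probability that $o$ is left when a uniformly random sequence of $k-1$ distinct members of $G$ choose in turn. We write $\|\cdot\|$ for the maximum norm and $\mathbf 1$ for the all-ones vector.

The sample **passes** if the following three conditions hold.

- **(T1)** For every $o\in C$, we have $\ell^{A_1}(o)\ge\varepsilon$ and $\ell^{A_2}(o)\ge\varepsilon$, and $o$ is the first choice of some member of $A_3$.
- **(T2)** For every $j$, we have $\|f^{H_j}-\mathbf 1\|\le\delta$ and $\|s^{H_j}-\mathbf 1\|\le\delta$.
- **(T3)** For every $t=1,\dots,B$ and every $d$ whose coordinates sum to zero,
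$$\|T^{H_{tw}}\cdots T^{H_{(t-1)w+1}}d\|\le\|d\|/8 .$$

These conditions do not involve the reports of agents in $L$.

### 4.2 Calibration

If the sample fails, run RSD among the members of $L$, and call the result $\mathrm{RSD}^L$. If it passes, construct an assignment $y$ as follows.

Put $\theta_j=2^{-\lceil j/w\rceil}/w$ for $j\le J$, and $\theta_{J+1}=2^{-B}$. These numbers sum to one. Each $i\in L_j$ has the **quota** $q_i=\theta_jk/g$, so the quotas sum to $k$.

Each object starts with supply one. There are $J$ rounds. At the start of round $j$, let $d$ be the vector of remaining supplies minus their mean, and set

$$
u_o=\eta-d_o/\theta_j .
$$

Serve the members of $L_j$ in order. Agent $i$ receives $(1-u_{a_i})q_i$ of her first choice and $u_{a_i}q_i$ of her second. Thus an object in short supply passes more of its demand on to second choices.

The rounds are **interrupted** if $\|d\|>\eta\theta_j$ at the start of round $j$, or if some object's remaining supply is below the next agent's quota. Whenever the formula is used, therefore, it is feasible and $0\le u_o\le2\eta$.

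After an interruption, or after round $J$, the unserved members of $L$ divide the remaining supply of each object in proportion to their quotas. In all cases $y$ is an assignment and $y_i(C)=q_i$ for $i\in L$.

Let $\kappa$ be the expectation, over the draw of groups, of $y$ when the sample passes and $\mathrm{RSD}^L$ when it fails.

### 4.3 Exchange

Draw a uniformly random sequence of $2k$ distinct agents. The first $k-1$ form one **front**, the next $k-1$ form another, and the last two are **contenders**. Each front chooses in order from the whole of $C$. Let $a$ and $b$ be the objects that the two fronts leave.

A fair coin selects one front, and its choices are implemented. If $a\ne b$ and the contenders rank $a$ and $b$ oppositely, the leftover object goes to the contender who prefers it to the other of the two. Otherwise a second fair coin decides which contender receives it. Let $\chi$ be the resulting assignment.

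**Definition 3.** The **calibrated rule** runs the first $m-k$ steps of RSD and then uses, in the residual market, the assignment

$$
(1-2\alpha)\kappa+\alpha\chi+\alpha\,\mathrm{RSD}. \tag{2}
$$

## 5 Results

**Theorem 1.** *There is a constant $n_0$ such that, whenever $n\ge n_0$ and $k\ge3$, the calibrated rule is anonymous, neutral, strategy-proof and ex-post efficient, and it dominates RSD.*

Anonymity and neutrality follow from the construction. The first $m-k$ agents choose as under RSD, and no later agent affects $C$. It therefore suffices to prove the other properties for (2). Throughout this section we work in the residual market.

### 5.1 Strategy-proofness

Fix the draw of groups. An agent outside $L$ receives nothing under $\kappa$. An agent in $L$ cannot affect the test, the vector $u$ offered to her, or whether an interruption occurs before she is served. She faces RSD, a lottery independent of her report, or the first-and-second-choice formula.

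In the last case, truth-telling gives her $(1-u_{a_i})q_i$ of her first choice. A misreport gives her either the same amount of it or at most $2\eta q_i$, which is less. Truth-telling also places her whole quota in every larger top set. Hence $\kappa$ is strategy-proof. By the next lemma, so is (2).

**Lemma 1.** *The rule $\chi$ is strategy-proof and ex-post efficient. For every top set $S$ of agent $i$,*

$$
\chi_i(S)-\mathrm{RSD}_i(S)=\frac1N\Pr\big(a\in S,\ b\notin S,\ \text{the other contender prefers }b\text{ to }a\ \big|\ i\text{ is a contender}\big).
$$

*Proof.* Every outcome is that of a serial dictatorship, and a member of a front cannot gain by lying. A contender's report matters only if $a\ne b$. She then receives total probability $1/2$ of $\{a,b\}$, whatever she reports. If the other contender disagrees with her, she obtains her preferred object with probability $1/2$ by telling the truth and $1/4$ by reversing the pair. If they agree, these probabilities are $1/4$ and $0$. So $\chi$ is strategy-proof.

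Always using the second coin would give RSD. Relative to that, $i$ gains $1/4$ on $S$ when exactly one of $a,b$ lies in $S$ and the other contender prefers the one outside. Otherwise her probability of $S$ is unchanged. She is a contender with probability $2/N$, and the two fronts are symmetric. ∎

### 5.2 Domination

We first describe how supplies evolve. If round $j$ is completed, the amount of object $o$ consumed in it is

$$
\theta_j\big((1-\eta)f_o^{L_j}+\eta s_o^{L_j}\big)+d_o-(T^{L_j}d)_o ,
$$

and the mean supply falls by $\theta_j$. Until an interruption, the deviations from the mean therefore follow

$$
d^1=0,\qquad d^{j+1}=T^{L_j}d^j+\theta_j\big(\mathbf 1-(1-\eta)f^{L_j}-\eta s^{L_j}\big). \tag{3}
$$

We use (3) to define $d^j$ even if an interruption occurs. This vector sums to zero and depends only on $L_1,\dots,L_{j-1}$.

Call the draw **misleading** if, for some $j$, the group $H_j$ satisfies the inequalities in (T2) but one of the following fails:

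$$
\|f^{L_j}-f^{H_j}\|\le\delta,\qquad \|s^{L_j}-s^{H_j}\|\le\delta,\qquad \|(T^{L_j}-T^{H_j})d^j\|\le\delta\|d^j\|. \tag{4}
$$

The next two lemmas hold at every profile.

**Lemma 2.** *Conditional on $A_1,A_2,A_3$, the draw is misleading with probability at most $2^{-B}$.*

**Lemma 3.** *Suppose that the sample passes and the draw is not misleading. Then there is no interruption, and at most $2^{1-B}$ of each object remains after round $J$. Each object is the first choice of at least $(1-2\delta)Jg/k$ members of $L$.*

Fix an agent $i$. All three components of (2) give her total probability $k/N$, so consider a top set $S\ne C$. Let $\mathcal A_i$ be the event that (T1) holds and $i\notin A_1\cup A_2\cup A_3$, and let $p_i=\Pr(\mathcal A_i)$. We bound both her loss from $\kappa$ and her gain from $\chi$ in terms of $p_i$. This allows us to compare them even when $p_i$ is extremely small.

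**The loss.** Put $\sigma=3/4$ if $|S|=1$, and $\sigma=1$ otherwise. Let $\bar q_i=k/|L|$ for $i\in L$, and let $q_i=\bar q_i=0$ for $i\notin L$. We claim that, whenever the sample passes,

$$
y_i(S)-\mathrm{RSD}^L_i(S)\ \ge\ \sigma(q_i-\bar q_i)-1_{\mathcal A_i}\big(2^{-B}+2\cdot1_{\{\text{misleading}\}}\big). \tag{5}
$$

This is immediate if $i\notin L$. If $i\in L$, then $\mathcal A_i$ holds. For a misleading draw, (5) follows because its left side is at least $-1$ and $q_i\le1$.

Suppose that the draw is not misleading. By Lemma 3, $y_i(S)\ge\sigma q_i$ unless $i\in L_{J+1}$, in which case $q_i\le2^{-B}$. It remains to check that $\mathrm{RSD}^L_i(S)\le\sigma\bar q_i$. This is clear for $|S|\ge2$.

If $S=\{o\}$, Lemma 3 shows that a fraction at least $0.9/k$ of the other members of $L$ rank $o$ first. Agent $i$ obtains $o$ only if she is among the first $k$ agents and none of those members precedes her. Since $k\ge3$,

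$$
\mathrm{RSD}^L_i(\{o\})\le\frac1{|L|}\sum_{t=0}^{k-1}\Big(1-\frac{0.9}k\Big)^t\le\frac{1-0.7^3}{0.9}\,\bar q_i<\frac34\bar q_i .
$$

This proves (5).

Given the sample groups and the set $L$, each member of $L$ is equally likely to be in each $L_j$. Thus $q_i-\bar q_i$ has mean zero on the event that the sample passes. Moreover, $\mathbb E[\mathrm{RSD}^L]=\mathrm{RSD}$, because $L$ is a uniformly random set of at least $k$ agents. Taking expectations in (5) and using Lemma 2 gives

$$
\kappa_i(S)-\mathrm{RSD}_i(S)\ge-3\cdot2^{-B}p_i. \tag{6}
$$

**The gain.** Conditional on $i$ being a contender, the other participants in $\chi$ can be generated in two steps. First draw disjoint groups $A_1,A_2,A_3$ from the agents other than $i$. Then draw the first front from $A_1$, the second from $A_2$, and the other contender from $A_3$.

These groups satisfy (T1) with probability at least $p_i$. Fix $o\in S$ and $o'\in C\setminus S$. Under (T1), with probability at least $\varepsilon^2/g$ the fronts leave $o$ and $o'$, respectively, and the other contender ranks $o'$ first. Lemma 1 gives

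$$
\chi_i(S)-\mathrm{RSD}_i(S)\ge\frac{\varepsilon^2}{gN}\,p_i. \tag{7}
$$

For large $n$,

$$
\frac{\alpha\varepsilon^2}{gN}\ge n^{-5}2^{-B/2}>3\cdot2^{-B}.
$$

By (6) and (7), the assignment (2) weakly dominates RSD, strictly whenever $p_i>0$. Such profiles exist by Lemma 4 below.

### 5.3 Ex-post efficiency

All components of (2) are lotteries over serial dictatorships, except for the matrices $y$. We deal with these in two steps, without changing the sum (2).

**Step 1: keeping only first and second choices.** Generate the component $\alpha\,\mathrm{RSD}$ by drawing its first $k-1$ agents from $A_1$ and its last winner from $A_3$. Condition on $A_1,A_2,A_3$, and suppose that (T1) holds, since otherwise no $y$ occurs. For each object $o$, choose $j_o\in A_3$ who ranks $o$ first.

Call a row of $y$ *irregular* if the draw is misleading or the row belongs to $L_{J+1}$. Let $v_{io}$ be the conditional expected contribution of irregular rows to entry $(i,o)$ of (2). Lemmas 2 and 3 give

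$$
\sum_iv_{io}\le3\cdot2^{-B}\le\alpha\varepsilon/g .
$$

In the RSD component, the runs in which $o$ is left and $j_o$ is the last winner have weight at least $\alpha\varepsilon/g$. For each $i$, replace $j_o$ by $i$ in a weight $v_{io}$ of these runs. They remain serial dictatorships, because $v_{io}>0$ implies $i\notin A_1$.

To compensate, in every $y$ move the irregular entries of column $o$ to row $j_o$. The sum (2) is unchanged, and each resulting matrix $y'$ uses only first and second choices.

**Step 2: decomposing $y'$.** Let $\mu_o$ be the amount of $o$ that $y'$ assigns as a second choice. It is zero if the draw is misleading. Otherwise (T2) and (4) give $\mu_o\le2\eta(1+2\delta)\le1/4$.

Choose $X\subseteq C$ uniformly at random, and define $y^X$ as follows. Multiply agent $i$'s second-choice entry by $4$ if $b_i\in X$ and $a_i\notin X$, and by $0$ otherwise. Let $\mu^X_o\le1$ be the new second-choice total in column $o$. Multiply the first-choice entries of that column by $(1-\mu_o^X)/(1-\mu_o)$.

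Then $\mathbb E[y^X]=y'$, and the columns of $y^X$ sum to one. Each row $j_o$ has at most one nonzero entry, and every other row sums to at most $4k/g\le1$. So $y^X$ is a lottery over matchings in its support.

In such a matching, a winner who holds her second choice has her first choice outside $X$. That object is held by someone who ranks it first. The matching is therefore the outcome of a serial dictatorship in which first-choice winners precede second-choice winners. This completes the proof of Theorem 1. ∎

## 6 Analysis for large markets

### 6.1 Uniform preferences

In a **uniform market**, the agents' rankings are independent and uniformly distributed.

**Lemma 4.** *In a uniform market, the sample fails with probability $O(n^{-4})$.*

**Theorem 2.** *Under the conditions of Theorem 1, let $x$ be the calibrated assignment in a uniform market.*

1. *If $n-m\ge m\ln^{10}n$, then*
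$$\mathbb E\,W_2(x)=O(n^{-2}),\qquad \mathbb E\,\bar r(x)=1+O(1/\ln n).$$
2. *In general, with $R=2\lceil3(m/k)\ln n\rceil$,*
$$\mathbb E\,W_R(x)=O(n^{-2}),\qquad \mathbb E\,\bar r(x)\le\ln(m/k)+2.$$

*Proof.* The residual market is uniform. By Lemmas 2–4, the expected mass that (2) assigns other than through the first-and-second-choice formula is at most

$$
k\big(2\alpha+O(n^{-4})+2\cdot2^{-B}\big)=O(n^{-2}).
$$

The formula assigns mass at most $2\eta k$ to second choices. The expected sum of ranks within $C$ is therefore $k(1+O(1/\lambda))$. When $k=m$, this proves part 1.

For part 2, consider an agent in the residual market. The positions of $C$ in her full ranking form a uniformly random $k$-subset, independent of all the rankings restricted to $C$. Her $t$-th choice in $C$ thus has expected rank $t(m+1)/(k+1)$.

If her second choice in $C$ has rank above $R$, then one of the two halves of her top $R$ misses $C$. This has probability at most $2(1-k/m)^{R/2}\le2n^{-3}$. Each of the first $m-k$ agents chooses from more than $k$ objects, so her rank exceeds $R$ with probability at most $(1-k/m)^R\le n^{-6}$. Summing gives the bound on $W_R$.

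Finally,

$$
\mathbb E\,\bar r(x)\le\frac{m+1}m\bigg[\sum_{t=k+1}^m\frac1{t+1}+\frac k{k+1}\big(1+O(1/\lambda)\big)\bigg]\le\ln\frac mk+\frac{\ln m}m+1+O(1/\lambda),
$$

which is at most $\ln(m/k)+2$. ∎

The next proposition provides benchmarks. Its first part is standard (see Knuth, 1996).

**Proposition 1.** *In uniform markets the following hold.*

1. *$\mathbb E\,W_R(\mathrm{RSD})=(m-R)/(R+1)$ for $0\le R\le m$, and $\mathbb E\,\bar r(\mathrm{RSD})=\ln m+O(1)$.*
2. *If $m\ge2$ and $n/m\to\infty$, then with probability tending to one, no assignment with equal chances of winning uses only first choices.*
3. *If $n\le cm$ for a constant $c$ and $m\to\infty$, then with probability tending to one, every matching that assigns all objects has a winner with rank above $\lfloor\ln m/(2c)\rfloor$.*

The Rawlsian assignment gives all agents the same chance of winning, so part 2 applies to it.

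### 6.2 Other distributions

Now fix $m\ge2$ and a distribution $z$ with full support on rankings. Some objects may be much more popular than others. For an anonymous rule $\phi^n$ with $n$ agents, define

$$
Y^n_\succ=n\,\mathbb E[\phi_1^n\mid\text{agent 1 reports }\succ],
$$

where the other rankings are drawn independently from $z$. For RSD this vector does not depend on $n$, and we denote it by $Y_\succ^{\mathrm{RSD}}$.

**Theorem 3.** *A family $Y=(Y_\succ)$ of nonnegative vectors is the limit of $Y^n$ for a sequence of anonymous, strategy-proof rules that weakly dominate RSD if and only if:*

1. *(feasibility) $\sum_\succ z_\succ Y_\succ=\mathbf 1$;*
2. *(envy-freeness) $Y_\succ(S)\ge Y_{\succ'}(S)$ for all $\succ,\succ'$ and every top set $S$ of $\succ$;*
3. *(improvement) $Y_\succ(S)\ge Y^{\mathrm{RSD}}_\succ(S)$ for all $\succ$ and every top set $S$ of $\succ$.*

Thus an envy-free improvement at one distribution can always be approximated by rules that are exactly strategy-proof and never worse than RSD. This theorem makes no claim about ex-post efficiency.

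## 7 Concluding Remarks

In oversubscribed uniform markets, the poor ranks produced by RSD are not forced by anonymity, ex-post efficiency and strategy-proofness. They can be almost eliminated by a rule that every agent weakly prefers at every profile.

The result has three limitations. First, we bound the probability of a poor rank, but do not make it zero as the Rawlsian rule does. Second, our constants are large, and we do not claim that the rule can be computed efficiently. Third, the gains we prove depend on the size of the surplus. It remains open whether one surplus agent permits comparable gains, and whether any gain is possible in large markets with $n=m$.

## Appendix: Proofs

We use two standard inequalities. Hoeffding's inequality states that, for independent fair signs,

$$
\Pr\Big(\sum_t\pm c_t\ge x\Big)\le\exp\Big(-\frac{x^2}{2\sum_tc_t^2}\Big).
$$

Chernoff's inequality states that a binomial variable with mean $\mu$ differs from $\mu$ by more than $\gamma\mu$ with probability at most $2e^{-\gamma^2\mu/3}$, for $0<\gamma\le1$.

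### A.1 Proof of Lemma 2

Fix $j$ and $o$. Pair the $t$-th member of $H_j$ with the $t$-th member of $L_j$. Condition on these unordered pairs and on all other groups. Then $d^j$ is fixed, and the pairs are split between $H_j$ and $L_j$ by independent fair coins. Let $Z$ be the number of agents in $H_j\cup L_j$ with $o\in\{a_i,b_i\}$.

Suppose first that $Z>8g/k$. If $H_j$ satisfies (T2), it contains at most $3g/k$ of these agents. Then $L_j$ contains at least $Z/4$ more of them than $H_j$ does. By Hoeffding's inequality, this has probability at most $e^{-Z/32}\le e^{-g/(4k)}$.

Now suppose that $Z\le8g/k$. The third inequality in (4) is trivial if $d^j=0$; otherwise divide it by $\|d^j\|$. The $o$-coordinate of each difference in (4) then has the form

$$
\frac kg\Big(\sum_{i\in L_j}h(i)-\sum_{i\in H_j}h(i)\Big),
$$

where $h$ is fixed, $|h|\le1$, and $h$ vanishes outside the $Z$ agents. The expression in parentheses is a sum of at most $Z$ independently signed terms of size at most $2$. Its absolute value exceeds $\delta g/k$ with probability at most $2e^{-\delta^2g/(64k)}$.

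A union bound over $j$, $o$ and the three inequalities gives at most $7Jk\,e^{-\delta^2g/(64k)}$. By (1), this is at most $2^{-B}$ for large $n$. ∎

### A.2 Proof of Lemma 3

By (T2) and (4), both $f^{L_j}$ and $s^{L_j}$ are within $2\delta$ of $\mathbf 1$. This gives the count of first choices. It also allows us to write (3) as

$$
d^{j+1}=T^{H_j}d^j+\xi^j,\qquad\|\xi^j\|\le\delta\|d^j\|+2\delta\theta_j .
$$

By (T2), each $T^{H_j}$ has operator norm at most $\max_o(|1-f_o^{H_j}|+s_o^{H_j})\le1+2\delta$. Any product of at most $w$ of these maps therefore has norm at most $2$.

Divide the rounds into $B$ blocks of length $w$. Within a block, $\theta_j$ equals a constant $\theta$, which halves from one block to the next. We prove by induction that each block starts with $\|d\|\le18w\delta\theta$. This holds for the first block, since $d^1=0$.

Within a block, $\|\xi^j\|\le3\delta\theta$ as long as $\|d^j\|\le\theta$. By induction on its rounds, after each round we have

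$$
\|d\|\le2(18w\delta\theta+3w\delta\theta)=\eta\theta\le\theta .
$$

At the end of the block, (T3) gives the better bound

$$
\|d\|\le\tfrac18\cdot18w\delta\theta+2\cdot3w\delta\theta\le18w\delta\cdot\frac\theta2 .
$$

This completes the induction.

The mean supply after round $j$ is at least $w\theta_j$. The supplies prescribed by (3) for the end of that round are therefore all at least $(w-\eta)\theta_j$, which exceeds the quota. Supplies only decrease during a round, so neither kind of interruption occurs. After round $J$, each supply is at most $2^{-B}+\eta\theta_J\le2^{1-B}$. ∎

### A.3 Proof of Lemma 4

Fix the groups. Their members have independent uniform rankings of $C$. By Chernoff's inequality and (1), condition (T2) and the requirement on $A_3$ fail with probability $n^{-\omega(1)}$.

**Condition (T3).** Let $d$ be a fixed vector with sum zero. Direct calculation gives $\mathbb E\,T^{H_j}d=-d/(k-1)$. Independence of the $g$ summands yields

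$$
\mathbb E\|T^{H_j}d\|_2^2\le\Big(\frac1{(k-1)^2}+\frac{2k}g\Big)\|d\|_2^2\le\frac13\|d\|_2^2 .
$$

Let $\Phi$ be one of the products in (T3), and put $v^o=e_o-\mathbf 1/k$. The factors of $\Phi$ are independent and preserve sums, so $\mathbb E\|\Phi v^o\|_2\le3^{-w/2}$. Every vector $d$ with sum zero equals $\sum_od_ov^o$, and hence

$$
\|\Phi d\|\le\|d\|\sum_o\|\Phi v^o\|_2 .
$$

By Markov's inequality, (T3) fails with probability at most $8Bk\,3^{-w/2}=O(n^{-5})$.

**The leftover probabilities in (T1).** Fix $G\in\{A_1,A_2\}$ and $o\in C$. Condition on the position of $o$ in each member's ranking. Outside an event of probability $n^{-\omega(1)}$, each position is used by between $g/(2k)$ and $2g/k$ members.

Label the places in a sequence of $k-1$ choosers by $r=k-1,\dots,1$. If $o$ has not yet been taken, $r$ other objects are available at place $r$. Put

$$
r_0=\lceil100\lambda\rceil,\qquad h_r=\lceil7k\lambda/r\rceil\le8k\lambda/r .
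$$

Call a sequence *safe* if the agent in place $r$ ranks $o$ last when $r\le r_0$, and ranks $o$ outside her top $h_r$ when $r>r_0$.

Fill the places at random, without replacement, in the order $r=1,2,\dots$. A place $r\le r_0$ is filled safely with conditional probability at least

$$
\frac{g/(2k)-r_0}{g}\ge\frac1{4k}.
$$

A place $r>r_0$ is filled unsafely with conditional probability at most

$$
\frac{2gh_r/k}{g-k}\le\frac{32\lambda}r<\frac12 .
$$

The fraction of sequences that are safe is therefore at least

$$
(4k)^{-r_0}\exp\Big(-64\lambda\sum_{r<k}\frac1r\Big)=e^{-O(\lambda^2)}\ge2\varepsilon .
$$

Safety depends only on the positions of $o$, and the rankings of $C\setminus\{o\}$ remain independent and uniform. In a fixed safe sequence, no agent in a place $r\le r_0$ takes $o$. An agent in a place $r>r_0$ takes it only if her top $h_r$ misses all $r$ other available objects. This has probability at most $e^{-rh_r/k}\le n^{-7}$.

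Each safe sequence thus fails to leave $o$ with probability at most $n^{-6}$. By Markov's inequality, with probability at least $1-2n^{-6}$, at least half of the safe sequences leave $o$. In that case $\ell^G(o)\ge\varepsilon$. A union bound over $G$ and $o$ finishes the proof. ∎

### A.4 Proof of Proposition 1

An agent choosing from $t$ objects has rank above $R$ with probability $\binom{m-t}R/\binom mR$. Summing over $t=1,\dots,m$ gives $(m-R)/(R+1)$. The identity $m\bar r=\sum_{R=0}^{m-1}W_R$ then gives the average rank.

An assignment with equal chances of winning that uses only first choices requires each object to be the first choice of exactly $n/m$ agents. For a given object this number is binomial with variance tending to infinity, which proves part 2.

For part 3, let $R=\lfloor\ln m/(2c)\rfloor$, and count the objects that are in nobody's top $R$. The count has mean $m(1-R/m)^n\ge m^{1/2-o(1)}$. Its indicators have nonpositive covariances, so its variance is at most its mean. By Chebyshev's inequality, it is positive with probability tending to one. ∎

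### A.5 Proof of Theorem 3

Each $Y^n$ satisfies the three conditions, by feasibility, strategy-proofness and domination, respectively. Hence so does the limit.

Conversely, let $Y$ satisfy them. Conditions 1 and 3 imply $Y_\succ(O)=m$ for every $\succ$. Constants below may depend on $m$ and $z$, and for small $n$ we use RSD.

Draw disjoint, randomly ordered groups $H,L,L'$ with $|H|=|L|=\lfloor n/3\rfloor$ and $|L'|=\lceil n^{3/4}\rceil$. Put $h=|L|+|L'|$. Say that $H$ passes if the frequency of every ranking $\succ$ in $H$ is within $n^{-1/3}$ of $z_\succ$.

If $H$ fails, run RSD on $L\cup L'$. If it passes, serve the members of $L$ in order, giving $Y_\succ/h$ to an agent who reports $\succ$. Continue as long as every object has at least $m/h$ left. The unserved members of $L\cup L'$ then share the remainder equally. This rule is anonymous, is strategy-proof by condition 2, and gives each agent total probability $m/n$.

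Fix any profile. By the pairing argument of Lemma 2, with probability $1-e^{-\Omega(n^{1/3})}$ the frequencies in $L$ are within $n^{-1/3}$ of those in $H$. Suppose that this holds and $H$ passes. The demand of $L$ for each object is then at most

$$
\frac{|L|}{h}\big(1+O(n^{-1/3})\big)=1-\Omega(n^{-1/4}),
$$

so every member of $L$ is served. Also, the frequencies in $L\cup L'$ are within $O(n^{-1/4})$ of $z$. RSD on that set therefore gives a member with ranking $\succ$ at most $\big(Y^{\mathrm{RSD}}_\succ(S)+O(n^{-1/4})\big)/h$ on a top set $S$.

An agent lies in $L'$ with probability $O(n^{-1/4})$, and in no draw does she lose more than $m/h$ relative to RSD on $L\cup L'$. By condition 3, her overall shortfall relative to RSD is $O(n^{-5/4})$ on every top set. It is zero if no possible $H$ passes.

If some possible $H$ passes, each ranking is reported by $\Omega(n)$ agents. Apply the exchange $\chi$ to the whole market. Given a top set $S\ne O$, choose $o\in S$ and $o'\notin S$. With probability $\Omega(1)$, all members of the first front rank $o$ last, all members of the second rank $o'$ last, and the other contender prefers $o'$ to $o$. Lemma 1 then gives a gain of $\Omega(1/n)$ on $S$.

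Mixing in $\chi$ with weight $1/\ln n$ therefore produces an anonymous, strategy-proof rule that weakly dominates RSD. When rankings are drawn from $z$, the group $H$ passes and all of $L$ is served with probability tending to one. Since $|L|/h\to1$, we obtain $Y^n\to Y$. ∎
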